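# The critical window for intersections of Schatten balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kabluchko, Prochno and Thäle proved that the volume of $\mathbb D_p\cap t\,\mathbb D_q$, for volume-normalized Schatten balls of self-adjoint matrices, jumps from 0 to 1 at an explicit threshold as the dimension grows. We determine the width, profile and critical value of this transition for all $p\ne q$ in $(0,\infty]$, over the reals, complex numbers and quaternions. For $q<\infty$ the width is $n^{-1}$ and the profile is Gaussian, with a polynomial error bound. For $q=\infty$ the width is $n^{-2/3}$ and the profile is a squared Tracy–Widom distribution function. We also find the logarithmic volume of each of these Schatten balls up to $O(\log^6 n)$.

## 1. Introduction

For $\beta=1,2,4$, consider the self-adjoint $n\times n$ matrices over $\mathbb R,\mathbb C,\mathbb H$ respectively. This real vector space has dimension
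$$d=\tfrac{\beta}{2}n^2+\beta\kappa n,\qquad\text{where }\kappa=\tfrac1\beta-\tfrac12 .$$
For $0<p\le\infty$, let $\|X\|_p$ be the $\ell_p$ (quasi-)norm of the eigenvalues of $X$ and let $\mathbb B_p$ be its unit ball. Put $\mathbb D_p=\operatorname{vol}(\mathbb B_p)^{-1/d}\mathbb B_p$ and
$$V_n(t)=\operatorname{vol}(\mathbb D_p\cap t\,\mathbb D_q).$$
With the convention $1/\infty=0$, set
$$t_{p,q}=e^{\frac1{2p}-\frac1{2q}}\Big(\frac{2}{1+q/p}\Big)^{1/q}\quad(q<\infty),\qquad t_{p,\infty}=e^{\frac1{2p}}.$$

### Previous results

The main theorem of Kabluchko, Prochno and Thäle [KPT] says that, for finite $p\neq q$, $V_n(t)$ tends to $0$ if $t<t_{p,q}$ and to $1$ if $t>t_{p,q}$. The strongest later results I know of are these.

* Wang and Zeng [WZ] found the exponential rates in this zero–one law for fixed $t\ne t_{p,q}$, also for non-self-adjoint matrices. At the threshold their result gives only $V_n(t_{p,q})=e^{-o(n^2)}$.
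* Sonnleitner and Thäle [ST] asked what happens at the threshold, and answered the question for $(p,q,\beta)=(2,\infty,2)$. For classical $\ell_p^n$-balls with $p\geq1$ and $1\le q<\infty$, the critical limit is $1/2$ by Schmuckenschläger [Sch].
* Dworaczek Guera, Memin and Pain [DMP] proved a central limit theorem for the associated log-gas, for $p\ge2$ and $C^3$ test functions.
* Sonnleitner [So] expanded $\log\operatorname{vol}\mathbb B_p$ up to $o(n)$ for $p>1$ (for $p\ge2$ see also [DMP]), and up to $o(1)$ for $\beta=2$, $p\ge1$. He poses the case $p=1$, $\beta\in\{1,4\}$ as an open problem, and remarks that such expansions bear on critical intersections.

The last two items could be combined to obtain the critical limit, without a rate, when $2\le p<\infty$ and $|x|^q$ is $C^3$.

### New results

The Ullman law $\mu_p$ and the arcsine law $\mu_\infty$ on $[-1,1]$ have densities
$$h_p(x)=\frac p\pi\int_{|x|}^1\frac{t^{p-1}\,dt}{\sqrt{t^2-x^2}},\qquad h_\infty(x)=\frac1{\pi\sqrt{1-x^2}}.$$
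Let $S_p=-\int h_p\log h_p$. For $q<\infty$ define
$$m_{p,q}=\int_{-1}^1(h_q-h_\infty)\log h_p,\qquad \sigma_{p,q}=\frac{|1-q/p|}{\sqrt{2q}},$$
$$M_{p,q}=2(S_q-S_p)+\frac1q-\frac3p+\Big(1+\frac qp\Big)m_{p,q}.$$
Let $\Phi$ be the standard normal distribution function, and $\mathrm{TW}_\beta$ the Tracy–Widom distribution function, normalized as in (16) below.

**Theorem 1.** Let $\beta\in\{1,2,4\}$ and $p,q\in(0,\infty]$ with $p\ne q$.

(a) If $q<\infty$, then for every $0<b<\min(1,p,q)$,
$$\sup_{s\in\mathbb R}\left|V_n\big(t_{p,q}e^{s/n}\big)-\Phi\Big(\frac{\sqrt\beta\,(s-\kappa M_{p,q})}{\sigma_{p,q}}\Big)\right|=O(n^{-b}).$$

(b) If $q=\infty$ and $a_n=(\sqrt2\,pn)^{2/3}$, then, uniformly in $s\in\mathbb R$,
$$V_n\big(t_{p,\infty}e^{s/a_n}\big)\longrightarrow \mathrm{TW}_\beta(s)^2 .$$

Since $V_n$ is monotone, this contains the theorem of [KPT]. Taking $s=0$ answers the question of [ST] in all cases. For $q<\infty$ and $\beta=1,2,4$, the critical limits are respectively
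$$\Phi\Big(-\frac{M_{p,q}}{2\sigma_{p,q}}\Big),\qquad \frac12,\qquad \Phi\Big(\frac{M_{p,q}}{2\sigma_{p,q}}\Big).$$
So the classical value $1/2$ can fail for matrices. For example, $S_2=\log\pi-\frac12$, $S_\infty=\log\frac\pi2$ and $m_{\infty,2}=-\frac12$. For real matrices and $(p,q)=(\infty,2)$ the limit is therefore $\Phi(1-2\log2)\approx0.35$.

Put $\lambda_p=2\Gamma(\frac{p+1}2)/(\sqrt\pi\,\Gamma(\frac p2))$. The volume of $\mathbb B_\infty$ is known exactly from Selberg's integral.

**Theorem 2.** For $\beta\in\{1,2,4\}$ and every $0<p<\infty$,
$$\log\frac{\operatorname{vol}\mathbb B_p}{\operatorname{vol}\mathbb B_\infty}=-\frac dp\Big(\log\frac{n\lambda_p}{2p}+\frac12\Big)+\beta\kappa n\Big(\frac1{2p}+S_p-S_\infty\Big)+O(\log^6n).$$

For $\beta\in\{1,4\}$ this solves the problem in [So], covers the non-convex range $p<1$, and reduces the error from $o(n)$ to $O(\log^6 n)$.

### Method and credit

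The difficulty is that $|x|^p$ and $|x|^q$ are singular at the origin, where $h_p$ is unbounded if $p\le1$. The key step is a rigidity estimate that needs no smoothness (Section 3). It combines one-particle resampling, related to Ameur's use of random Lagrange polynomials [A], with a potential-theoretic argument in the spirit of the discrepancy theorems of Blatt [B] and Totik [T].

Section 4 uses the loop equation method of Johansson [J], as developed in [BLS], with an explicit singular vector field. Section 6 conditions on all but a few extreme particles, as in [BEY], and then uses a monotone comparison.

## 2. The log-gases

Let $Q_p(x)=|x|^p/\lambda_p$ for $p<\infty$, so that $Q_2(x)=x^2$. Let $Q_\infty=0$. We use two kinds of *model*:

* **(I)** $J=\mathbb R$, $Q=\tau Q_p+(1-\tau)Q_2$ and $h=\tau h_p+(1-\tau)h_2$, where $p<\infty$ and $\tau\in[0,1]$.
* **(II)** $J=[-1,1]$, $Q=0$ and $h=h_\infty$.

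In either case $\mu=h\,dx$, and $x=(x_1,\dots,x_n)\in J^n$ has density
$$Z^{-1}\prod_{i<j}|x_i-x_j|^\beta\, e^{-\beta n\sum_iQ(x_i)}.$$
We write $\mathbb P_p,Z_p$ for model (I) with $\tau=1$, and $\mathbb P_\infty,Z_\infty$ for model (II). Throughout, $n$ is large. Constants $c,C>0$ may depend on $\beta$ and on fixed exponents and coefficients, but never on $n$ or $\tau$.

**Potentials.** The law $\mu_p$ is the mixture, with weight $pt^{p-1}dt$ on $(0,1)$, of the arcsine laws on $[-t,t]$. Also $\int Q_q\,d\mu_\infty=1/q$. Hence
$$\int Q_q\,d\mu_p=\frac1{q(1+q/p)}\qquad(p\le\infty,\ q<\infty).\tag{1}$$
For real $x$, the integral of $\log|x-\cdot|$ against the arcsine law on $[-t,t]$ is $\log\frac t2+\operatorname{arcosh}\max(1,|x|/t)$. Integration by parts gives $Q_p(x)=\int_0^{|x|}pt^{p-1}\operatorname{arcosh}(|x|/t)\,dt$. Thus, for $p<\infty$,
$$Q_p(x)-\int\log|x-y|\,d\mu_p(y)-\log2-\frac1p=\mathbf 1_{|x|>1}\int_1^{|x|}pt^{p-1}\operatorname{arcosh}\frac{|x|}t\,dt.\tag{2}$$

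Let $L(z)=\int\log|z-y|\,d\mu(y)$. In every model, $\zeta=Q-L-\mathrm{const}$ vanishes on $[-1,1]$ for a suitable constant. In model (I),
$$\zeta(x)\ge c(|x|-1)^{3/2}\quad(1\le|x|\le2),\qquad \zeta(x)\ge c|x|^{\min(p,2)}\quad(|x|\ge2).\tag{3}$$
Since $\zeta\ge0$ on $J$ with equality on the support, $\mu$ minimizes $2\int Q\,d\nu-\iint\log|x-y|\,d\nu\,d\nu$ among probability measures on $J$ [SaT, Theorem I.3.3].

**Densities.** Let $q<\infty$. Substituting $t=|x|/y$ gives $h_q(x)=q|x|^{q-1}\int_{|x|}^1y^{-q}h_\infty(y)\,dy$. Therefore
$$(xh_q)'=q(h_q-h_\infty)\qquad(0<|x|<1).\tag{4}$$
Substituting instead $t^2=u^2+(1-u^2)x^2$ gives
$$h_q(x)=\frac{\sqrt{1-x^2}}{\pi}\,r_q(x),\qquad r_q(x)=q\int_0^1\big(u^2+(1-u^2)x^2\big)^{q/2-1}du.$$
The function $r_q$ is positive and real-analytic on $\mathbb R\setminus\{0\}$, and $r_q(1)=q$. For $0<b<\min(1,q)$, $0<|x|\le4$ and $k\le3$,
$$c\le r_q(x)\le C|x|^{b-1},\qquad |x^kr_q^{(k)}(x)|\le Cr_q(x).\tag{5}$$
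It suffices to check this for $|x|\le1$. There $z=u^2+(1-u^2)x^2$ satisfies $\max(u^2,x^2)\le z\le1$. The range $u\ge\frac12$ gives the lower bound. The inequality $z^{q/2-1}\le|x|^{b-1}\max(1,u^{q-b-1})$ gives the upper bound. The derivative bounds follow from $|x\partial_xz|,\,|x^2\partial_x^2z|\le2z$.

By (5), $h$ is bounded in $L^{s}$ for some $s>1$. Hölder's inequality gives $\alpha\in(0,1)$ such that
$$\sup_{z\in\mathbb C}\int|z-y|^{-\alpha}d\mu(y)\le C,\qquad |L(z)-L(z')|\le C|z-z'|^\alpha\quad(z,z'\in\mathbb C).\tag{6}$$
The second bound follows from the first and $\log(1+t)\le t^\alpha/\alpha$.

## 3. Rigidity

Let $F=\sum_i\delta_{x_i}-n\mu$ and $F[f]=\int f\,dF$. This signed measure has total mass zero.

**Proposition 3.** In every model, each $x_j$ has density at most $Cn^{1/\alpha}e^{-\beta n\zeta}$ on $J$. For every $A>0$ there is $C_A$ such that the event
$$\Omega=\Big\{\max_i|x_i|\le2,\quad \sup_{t\in\mathbb R}\big|F\big((-\infty,t]\big)\big|\le C_A\log^2n\Big\}$$
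has probability at least $1-C_An^{-A}$.

*Proof.* Define
$$H(z)=\sum_i\log|z-x_i|-nL(z),\qquad H_j(z)=\sum_{i\ne j}\log|z-x_i|-nL(z).$$
Both functions are subharmonic off $[-1,1]$. At infinity, $H$ extends harmonically with value $0$, and $H_j\to-\infty$. So their suprema $H^*$ and $H_j^*$ over $\mathbb C$ are attained on $[-1,1]$.

*Step 1: resampling one particle.* Let $H_j(x_*)=H_j^*$ with $x_*\in[-1,1]$. By (6), $nL$ varies by $O(1)$ on the disc $|z-x_*|\le n^{-1/\alpha}$. Hence $P(z)=\prod_{i\ne j}(z-x_i)$ satisfies $|P|\le C|P(x_*)|$ on this disc. By Cauchy's estimate, $|P(z)|\ge\frac12|P(x_*)|$ for $|z-x_*|\le cn^{-1/\alpha}$. Therefore
$$\int_{-1}^1e^{\beta H_j}\ge cn^{-1/\alpha}e^{\beta H_j^*}.$$
Given the other particles, $x_j$ has density proportional to $e^{\beta H_j-\beta n\zeta}$ on $J$. This conditional density is thus at most
$$Cn^{1/\alpha}\,e^{-\beta(H_j^*-H_j)}\,e^{-\beta n\zeta}.$$
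This proves the first assertion. Together with (3), it also gives
$$\mathbb P(|x_j|>2)\le Ce^{-cn},\qquad \mathbb P(|x_i-x_j|\le\delta)\le Cn^{1/\alpha}\delta,\qquad \mathbb E\,e^{\beta(H_j^*-H_j(x_j))}\le Cn^{1/\alpha}.$$
Choose $B\ge1/\alpha$ large in terms of $A$. By Markov's inequality and a union bound, with probability $1-O(n^{-A})$ we have, for all $i\neq j$,
$$|x_j|\le2,\qquad|x_i-x_j|\ge n^{-B},\qquad H_j(x_j)\ge H_j^*-B\log n.\tag{7}$$
The rest of the proof is deterministic and assumes (7).

*Step 2: the minimum principle.* Let $\eta=n^{-B-2}$. The discs $|z-x_j|\le\eta$ are disjoint. On the $j$-th disc,
$$|H_j(z)-H_j(x_j)|\le C(n^{B+1}\eta+n\eta^\alpha)\le C.$$
Also $H^*\le H_j^*+\log3$, because $H^*$ is attained on $[-1,1]$ and $|x_j|\le2$. So on the boundary of the $j$-th disc,
$$H=H_j+\log\eta\ge H^*-C\log n .$$
Since $-L$ is superharmonic, $H$ is superharmonic on the complement of the discs in the Riemann sphere. By the minimum principle, $H^*-C\log n\le H\le H^*$ on this whole complement.

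*Step 3: counting particles.* By Step 2, $H$ is harmonic with oscillation $O(\log n)$ on $\{\operatorname{Im}z>\eta\}$. The interior gradient estimate gives
$$\Big|\int\frac{t-u}{(t-u)^2+y^2}\,dF(u)\Big|=|\partial_tH(t+iy)|\le\frac{C\log n}y\qquad(y\ge2\eta).$$
For $|t|\le2$ the left side is also at most $8n/y^2$. Integrate over $y\ge2\eta$, using the second bound for $y\ge n$. This yields
$$\Big|\int\arctan\frac{t-u}{2\eta}\,dF(u)\Big|\le C\log^2n.$$
The integrand differs from $\pi(\mathbf 1_{u\le t}-\frac12)$ by at most $C\min(1,\eta/|t-u|)$. This error has integral $O(1)$ against $\sum_i\delta_{x_i}$, by the separation in (7). Its integral against $n\mu$ is $O(n\eta^\alpha)=O(1)$, by (6). Thus $|F((-\infty,t])|\le C\log^2n$ for $|t|\le2$. For $|t|>2$ this quantity is zero. ∎

On $\Omega$, integration by parts gives, for absolutely continuous $f$ and smooth $k$,
$$|F[f]|\le C\log^2n\int_{J\cap[-2,2]}|f'|,\qquad\Big|\iint k\,dF\,dF\Big|\le C\log^4n\iint|\partial_x\partial_yk|.\tag{8}$$

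## 4. A central limit theorem for all exponents

Fix a model, $q\in(0,\infty)$ and $0<b<\min(1,q)$. For a function $\varphi$ that is bounded on $[-1,1]$ and smooth away from $0$, put
$$k_\varphi(x,y)=\frac{\varphi(x)-\varphi(y)}{x-y},\qquad \Xi\varphi(x)=Q'(x)\varphi(x)-\int k_\varphi(x,y)\,d\mu(y).$$
For $0<|x|<1$ we have $Q'(x)=L'(x)=\mathrm{p.v.}\int\frac{d\mu(y)}{x-y}$, and so
$$\Xi\varphi(x)=\mathrm{p.v.}\int\frac{\varphi(y)h(y)}{x-y}\,dy.\tag{9}$$
Formula (9) also holds at any $x$ near which $\varphi$ vanishes.

Let $G(x)=xh_q(x)/q$, and let $\psi=\psi_q=G/h$ on $0<|x|<1$. Then $\psi$ extends real-analytically to $\mathbb R\setminus\{0\}$:

* In model (I), $\psi=xw/q$, where $w=r_q/(\tau r_p+(1-\tau)r_2)$.
* In model (II), $\psi=x(1-x^2)w/q$, where $w=r_q$.

By (5), for $0<|x|\le4$ and $0\le k\le3$,
$$|\psi^{(k)}(x)|\le C|x|^{1-k}w(x),\qquad w(x)\le C|x|^{b-1}.\tag{10}$$
For $0<|x|\le\frac12$, (5) also gives $|G^{(k)}(x)|\le C|x|^{b-k}$ and $|h'/h|\le C/|x|$.

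**Lemma 4.** We have $\Xi\psi=Q_q-1/q$ on $J\setminus\{0\}$, and
$$-\int_{-1}^1\psi h'=m:=\int_{-1}^1(h_q-h_\infty)\log h.$$

*Proof.* The function $G$ is absolutely continuous on $[-1,1]$ and vanishes at $0$ and $\pm1$. By (4), $G'=h_q-h_\infty$. For $0<|x|<1$, integrating (9) by parts and using (2) gives
$$\Xi\psi(x)=\int\log|x-y|\,(h_q-h_\infty)(y)\,dy=Q_q(x)-1/q.$$
For complex $x$ near any real $x_0\ne0$, the kernel $k_\psi(x,y)$ is holomorphic in $x$ and bounded uniformly in $y\in[-1,1]\setminus\{0\}$. So the identity extends to $J\setminus\{0\}$ by analytic continuation.

Finally, $-\int\psi h'=-\int G(\log h)'=\int G'\log h$, because $G\log h\to0$ at $0$ and $\pm1$. ∎

Fix an even smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Let $\varepsilon$ be a power of $2$ with $n^{-C_0}\le\varepsilon\le1/n$, where $C_0$ is fixed. Put
$$\varphi(x)=\psi(x)\big(\chi(x/2)-\chi(x/\varepsilon)\big),\qquad W=\sup_{\varepsilon\le|x|\le4}w(x).$$
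Then $c\le W\le C\varepsilon^{b-1}$. The function $\varphi$ is smooth, compactly supported and zero near $0$. In model (II) it vanishes at $\pm1$.

Let $\Theta$ be a bounded function of $(x_1,\dots,x_n)$ that is $C^1$ off the coordinate hyperplanes, with each $\varphi(x_i)\partial_i\Theta$ bounded. Integration by parts gives the loop equation
$$\mathbb E\Big[\frac1n\sum_i\varphi(x_i)\partial_i\Theta\Big]=\beta\,\mathbb E[T\Theta],\tag{11}$$
where
$$T=\sum_i(Q'\varphi)(x_i)-\frac1{\beta n}\sum_i\varphi'(x_i)-\frac1{2n}\sum_{i\ne j}k_\varphi(x_i,x_j).$$

**Lemma 5.** We have $\mathbb E\,\big|T-F[Q_q]+\kappa m\big|\le C(\varepsilon^b+W/n)\log^5n$.

*Proof.* Differentiate the energy at its minimizer $\mu$ along the push-forwards by $x\mapsto x+t\varphi(x)$. This gives $\int Q'\varphi\,d\mu=\frac12\iint k_\varphi\,d\mu\,d\mu$. Substituting $\sum_i\delta_{x_i}=n\mu+F$ in $T$ and using $k_\varphi(x,x)=\varphi'(x)$, we obtain
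$$T=F[\Xi\varphi]-\kappa\int\varphi'\,d\mu-\frac\kappa nF[\varphi']-\frac1{2n}\iint k_\varphi\,dF\,dF.\tag{12}$$
Put $\theta(x)=\chi(x)-\chi(2x)$. Below, $\rho$ runs over powers of $2$. A *bump* means a function supported in $[-2,2]$ whose $C^3$ norm is at most $C$.

*The last two terms of (12).* By (10),
$$\varphi=\sum_{2\varepsilon\le\rho\le2}\psi\,\theta(\cdot/\rho)=W\sum_{2\varepsilon\le\rho\le2}\rho f_\rho(\cdot/\rho)$$
with bumps $f_\rho$. For a bump $f$, the formula $k_f=\int_0^1f'(sx+(1-s)y)\,ds$ shows that $\partial_x\partial_yk_f$ is bounded. Moreover,
$$\partial_x\partial_yk_f=\frac{f'(x)+f'(y)}{(x-y)^2}-2\,\frac{f(x)-f(y)}{(x-y)^3}.$$
So this derivative is $O((1+|x-y|)^{-2})$, and it vanishes unless $x$ or $y$ lies in $[-2,2]$. Hence $\int|f''|+\iint|\partial_x\partial_yk_f|\le C$. Both integrals are invariant under $f\mapsto\rho f(\cdot/\rho)$. Summing over the $O(\log n)$ scales,
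$$\int|\varphi''|+\iint|\partial_x\partial_yk_\varphi|\le CW\log n.$$
By (8), the last two terms of (12) are $O(Wn^{-1}\log^5n)$ on $\Omega$.

*The first term.* The function $\mathcal E=Q_q-1/q-\Xi\varphi$ is absolutely continuous on $J\cap[-2,2]$, since $\Xi\varphi$ is smooth. For $x\ne0$ in this interval, Lemma 4 and (9) give
$$\mathcal E(x)=\Xi\big(\psi\chi(\cdot/\varepsilon)\big)(x)=\mathrm{p.v.}\int\frac{G(y)\chi(y/\varepsilon)}{x-y}\,dy.$$
We can write
$$G\chi(\cdot/\varepsilon)=\sum_{\rho\le\varepsilon}G\,\theta(\cdot/\rho)=\sum_{\rho\le\varepsilon}\rho^b\tilde f_\rho(\cdot/\rho)$$
with bumps $\tilde f_\rho$. The Hilbert transform of a bump has derivative $O((1+|x|)^{-2})$, hence total variation $O(1)$. Dilations commute with the Hilbert transform and preserve total variation. Thus $\int|\mathcal E'|\le C\varepsilon^b$. By (8), on $\Omega$,
$$F[\Xi\varphi]=F[Q_q]+O(\varepsilon^b\log^2n).$$

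*The second term.* We have $\int\varphi'd\mu=-\int\varphi h'$. By Lemma 4, this differs from $m$ by at most $\int_{|x|\le2\varepsilon}|Gh'/h|\le C\varepsilon^b$.

This proves the bound on $\Omega$. We always have $|T|\le n^C$, and the density bound in Proposition 3 gives $\mathbb E(F[Q_q]^2)\le n^C$. By Cauchy–Schwarz, the complement of $\Omega$ contributes $O(1/n)$ if $A$ is large. ∎

Taking $\Theta=1$ in (11) gives $\mathbb ET=0$. Hence
$$\mathbb EF[Q_q]=\kappa m+O\big((\varepsilon^b+W/n)\log^5n\big).\tag{13}$$

**Proposition 6.** Let $0<p\le\infty$, and let $g=\sum_kc_kQ_{q_k}$ be a finite sum with $0<q_k<\infty$. Put
$$m_g=\sum_kc_km_{p,q_k},\qquad\sigma_g^2=\sum_{k,l}\frac{c_kc_l}{q_k+q_l},$$
and assume $\sigma_g>0$. Then for every $0<b<\min(1,\min_kq_k)$,
$$\sup_s\Big|\mathbb P_p(F[g]\le s)-\Phi\big(\sqrt\beta(s-\kappa m_g)/\sigma_g\big)\Big|=O(n^{-b}).$$

*Proof.* Take $\varepsilon\in(\frac1{2n},\frac1n]$ and put $\delta=n^{-b}\log^5n$. Let $\psi,\varphi,T$ now denote the linear combinations, with coefficients $c_k$, of the objects built from the exponents $q_k$. Let $Y=F[g]-\kappa m_g$. Lemma 5 gives $\mathbb E|T-Y|\le C\delta$.

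By (1), for finite exponents $q,\tilde q$,
$$\int\psi_q\,Q_{\tilde q}'\,d\mu=\frac{\tilde q}q\int Q_{\tilde q}\,d\mu_q=\frac1{q+\tilde q}.$$
Hence $\int\psi g'd\mu=\sigma_g^2$. Since $|\psi hg'|\le C|x|^{2b-1}$ near $0$, we get $\int\varphi g'd\mu=\sigma_g^2+O(\varepsilon^{2b})$. By (10),
$$\int|(\varphi g')'|\le C\int_\varepsilon^4x^{2b-2}dx\le C\varepsilon^{b-1}.$$
Using (8) on $\Omega$, and $\|\varphi g'\|_\infty\le n^C$ off $\Omega$, we conclude that
$$\mathbb E\Big|\frac1n\sum_i(\varphi g')(x_i)-\sigma_g^2\Big|\le C\delta .$$

Apply (11) with $\Theta=e^{i\xi Y}$. Writing $f(\xi)=\mathbb Ee^{i\xi Y}$ and $v=\sigma_g^2/\beta$, we get
$$f'(\xi)=-v\xi f(\xi)+O\big(\delta(1+|\xi|)\big).$$
Therefore
$$|f(\xi)-e^{-v\xi^2/2}|\le C\delta\, e^{-v\xi^2/2}\int_0^{|\xi|}(1+u)e^{vu^2/2}du\le C\delta\min(1,|\xi|).$$
Esseen's smoothing inequality bounds the Kolmogorov distance from $Y$ to $N(0,v)$ by
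$$C\delta+C\int_{-1/\delta}^{1/\delta}\frac{|f(\xi)-e^{-v\xi^2/2}|}{|\xi|}\,d\xi=O(n^{-b}\log^6n).$$
Running the argument with a slightly larger $b$ removes the logarithms. ∎

## 5. Proof of Theorem 2

We first show that, for all $0<p\le\infty$,
$$\log\frac{Z_p}{Z_2}=-\frac{3\beta n^2}4\Big(\frac1p-\frac12\Big)+\beta\kappa n(S_p-S_2)+O(\log^6n).\tag{14}$$

**The case $p<\infty$.** In model (I), for $0<\tau<1$,
$$\frac d{d\tau}\log Z=-\beta n^2\int(Q_p-Q_2)\,d\mu-\beta n\,\mathbb EF[Q_p-Q_2].$$
Apply (13) with $q=p$ and with $q=2$, for a fixed $b<\min(1,p)$. The choice $\varepsilon\asymp1/n$ gives an error $O(1)$. We also have $W\le1/\tau$ for $q=p$ and $W\le C$ for $q=2$. So the choice $\varepsilon\asymp n^{-1/b}$ gives an error $O(\log^5n/(\tau n))$. Thus
$$\mathbb EF[Q_p-Q_2]=\kappa\int(h_p-h_2)\log h+O\Big(\min\Big(1,\frac{\log^5n}{\tau n}\Big)\Big).$$
The integral on the right is $\frac d{d\tau}\int h\log h$. By (1), the average of $\int(Q_p-Q_2)\,d\mu$ over $\tau\in[0,1]$ is $\frac34(\frac1p-\frac12)$. Integrating in $\tau$ proves (14).

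**The case $p=\infty$.** Put $\gamma=\beta/2$, so that $\beta\kappa=1-\gamma$. The Selberg and Mehta integrals [AGZ, Section 2.5] give
$$\frac{Z_\infty}{Z_2}=(16\gamma n)^{d/2}(2\pi)^{-n/2}\prod_{j=0}^{n-1}\frac{\Gamma(1+j\gamma)^2}{\Gamma(2+(n+j-1)\gamma)}.$$
We use Stirling's formula in the form
$$\log\Gamma(u+c)=u\log u-u+(c-\tfrac12)\log u+\tfrac12\log2\pi+O(1/u).$$
In the numerator take $u=\gamma(j+\frac12)$, so that $c-\frac12=\frac12(1-\gamma)$. In the denominator take $u=\gamma(n+j+\frac12)$, so that $c-\frac12=\frac32(1-\gamma)$. Replacing the resulting midpoint sums by integrals costs $O(\log n)$. The logarithm of the product is then
$$\gamma n^2\Big(\tfrac34-\tfrac12\log(16\gamma n)\Big)+(1-\gamma)n\Big(\tfrac12-\log2-\tfrac12\log(16\gamma n)\Big)+\tfrac n2\log2\pi+O(\log n).$$
Since $d=\gamma n^2+(1-\gamma)n$ and $S_\infty-S_2=\frac12-\log2$, (14) follows.

**Passing to volumes.** By Weyl's integration formula [AGZ, Proposition 4.1.1],
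$$\operatorname{vol}\mathbb B_p=c_{n,\beta}\int_{\|x\|_p\le1}\prod_{i<j}|x_i-x_j|^\beta dx,$$
where $c_{n,\beta}$ does not depend on $p$. The integrand is homogeneous of degree $d-n$. So for $p<\infty$,
$$\frac{\operatorname{vol}\mathbb B_p}{\operatorname{vol}\mathbb B_\infty}=\frac{(\beta n/\lambda_p)^{d/p}}{\Gamma(1+d/p)}\cdot\frac{Z_p}{Z_\infty}.\tag{15}$$
By Stirling's formula and $d=\frac\beta2n^2(1+2\kappa/n)$, the first factor has logarithm
$$-\frac dp\Big(\log\frac{n\lambda_p}{2p}-1\Big)-\frac{\beta\kappa n}p+O(\log n).$$
By (14), the second factor has logarithm
$$-\frac3{2p}(d-\beta\kappa n)+\beta\kappa n(S_p-S_\infty)+O(\log^6n).$$
Adding these proves Theorem 2. ∎

## 6. The two extreme particles

We use two published results.

*The Gaussian edge limit* [TW, RRV]. For a continuous distribution function $\mathrm{TW}_\beta$,
$$\mathbb P_2\big(2n^{2/3}(\max_ix_i-1)\le s\big)\to\mathrm{TW}_\beta(s).\tag{16}$$

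*The Holley–Preston inequality* [P]. Let $f_1,f_2$ be probability densities on $\mathbb R^K$ such that $f_1(u\wedge u')f_2(u\vee u')\ge f_1(u)f_2(u')$ for all $u,u'$, with coordinatewise minimum and maximum. Then $\int gf_1\le\int gf_2$ for every bounded, measurable, coordinatewise increasing $g$.

**Proposition 7.** Let $0<p<\infty$ and $a=a_n=(\sqrt2\,pn)^{2/3}$. Under $\mathbb P_p$, the variables $a(\max_ix_i-1)$ and $a(-\min_ix_i-1)$ converge jointly to two independent variables with distribution function $\mathrm{TW}_\beta$.

The independence for $p=2$ is the statement conjectured in [ST].

*Proof.* Let $u_1>\dots>u_n$ be the points $a(x_i-1)$. Let $\nu$ be the image of $n\mu_p$ under the same map. Since $r_p(1)=p$, the density of $\nu$ is
$$\pi^{-1}|v|^{1/2}\big(1+O(|v|/a)\big),\qquad -a/2\le v\le0.\tag{17}$$
Define the following quantities, none of which depends on $p$:
$$K=\lceil\log^7n\rceil,\qquad N=\lceil n^{1/3}\rceil,\qquad\ell=K^{2/3},\qquad v_j=-(3\pi j/2)^{2/3}.$$
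Given $y=(u_{K+1},\dots,u_n)$, the density of $(u_1,\dots,u_K)$ is proportional to
$$\prod_{i<j\le K}(u_i-u_j)_+^\beta\prod_{i\le K}\omega_y(u_i),\qquad \omega_y(u)=e^{-\beta nQ_p(1+u/a)}\prod_{j>K}(u-u_j)_+^\beta.\tag{18}$$
For $u>\max(u_{K+1},-a)$ we have $(\log\omega_y)'=\beta f_y$, where
$$f_y(u)=\sum_{j>K}\frac1{u-u_j}-\frac naQ_p'(1+u/a).$$
For a large constant $C_1$, call $y$ *good* if
$$|u_j-v_j|\le C_1K^{-1/3}\log^2n\qquad(K<j\le N),\tag{19}$$
$$\Big|f_y(u)-\sum_{K<j\le N}\frac1{u-u_j}+\frac2\pi|v_N|^{1/2}\Big|\le n^{-1/10}\qquad(u_{K+1}<u\le\ell).\tag{20}$$
The right side of (19) tends to zero.

*Step 1: the event $\mathcal G=\{y\text{ is good},\ u_1\le\ell\}$ has probability tending to 1.*

The density bound in Proposition 3 and (3) give $\mathbb P_p(u_1>\ell)\le n^Ce^{-cK}\to0$. It remains to check that $y$ is good on $\Omega$.

On $\Omega$ we have $\nu([u_j,\infty))=j+O(\log^2n)$. By (17), $\nu([v,0])=\frac2{3\pi}|v|^{3/2}+O(1)$ for $2v_N\le v\le0$. So for $K<j\le N$ we have $2v_N<u_j<0$ and $|u_j|^{3/2}=|v_j|^{3/2}+O(\log^2n)$. This gives (19).

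The measures $\sum_{j>N}\delta_{u_j}$ and $\nu|_{(-\infty,v_N]}$ are supported in $(-\infty,v_N/2]$, and their distribution functions differ by $O(\log^2n)$. The range of $u$ in (20) satisfies $|u|\le C\ell$. In that range, integration by parts gives
$$f_y(u)-\sum_{K<j\le N}\frac1{u-u_j}=\Psi(u)+O\Big(\frac{\log^2n}{|v_N|}\Big),$$
where
$$\Psi(u)=\int_{v\le v_N}\frac{d\nu(v)}{u-v}-\frac naQ_p'(1+u/a).$$
By (2), $\zeta'(1+)=0$, which says that $\frac naQ_p'(1)=\int|v|^{-1}d\nu(v)$. Hence, by (17),
$$\Psi(0)=-\int_{v_N}^0\frac{d\nu(v)}{|v|}=-\frac2\pi|v_N|^{1/2}+O(N/a).$$
For $|u|\le C\ell$ we also have
$$|\Psi'(u)|\le C\int_{v\le v_N}\frac{d\nu(v)}{v^2}+\frac{Cn}{a^2}\le C|v_N|^{-1/2}+\frac{Cn}{a^2}\le Cn^{-1/9}.$$
The total error is $O(n^{-2/9}\log^2n+n^{-1/3}+\ell n^{-1/9})=o(n^{-1/10})$. This gives (20).

*Step 2: comparison of good boundary conditions.*

For good $y$, let $\Pi_y$ be the conditional distribution function of $u_1$ given $y$ and $u_1\le\ell$. Fix $\delta>0$ and two finite exponents $p,p'$. Let $y$ be good for $p$, and let $y'=(u_j')_{j>K}$ be good for $p'$. We claim that, for all $n$ beyond a bound independent of $y$ and $y'$,
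$$\Pi_y(s)\ge\Pi_{y'}(s-\delta)\qquad(s\in\mathbb R).\tag{21}$$

Put $\omega(u)=\omega_y(u)\mathbf 1_{u\le\ell}$ and $\tilde\omega(u)=\omega_{y'}(u-\delta)\mathbf 1_{u\le\ell+\delta}$. These weights are positive exactly on $I=(u_{K+1},\ell]$ and $\tilde I=(u'_{K+1}+\delta,\ell+\delta]$ respectively. By (19), $u_j'+\delta\ge u_j+\delta/2$ for $K<j\le N$. In particular, each endpoint of $\tilde I$ lies to the right of the corresponding endpoint of $I$.

For $u\in I\cap\tilde I$, (20) gives
$$f_{y'}(u-\delta)-f_y(u)\ge\sum_{K<j\le N}\frac{u_j'+\delta-u_j}{(u-u_j'-\delta)(u-u_j)}-2n^{-1/10}\ge\frac{c\delta K}{\ell^2}-2n^{-1/10}>0.$$
Here every term of the sum is positive, and we kept only those with $j\le2K$. Thus $\tilde\omega/\omega$ is increasing on $I\cap\tilde I$. It follows that
$$\omega(u\wedge u')\,\tilde\omega(u\vee u')\ge\omega(u)\,\tilde\omega(u')\qquad(u,u'\in\mathbb R).$$
Indeed, the only nontrivial case is $u>u'$ with a positive right side, and then both points lie in $I\cap\tilde I$.

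For $u\ge u'$ and $v\ge v'$ we also have
$$(u-v)_+(u'-v')_+\ge(u-v')_+(u'-v)_+ ,$$
because the difference is $(u-u')(v-v')$ whenever the right side is positive. Multiplying these inequalities, the two densities of the form (18) with weights $\omega$ and $\tilde\omega$ satisfy the Holley–Preston hypothesis. Applying its conclusion to $\mathbf 1_{u_1>s}$ proves (21).

*Step 3: conclusion.*

Take $p'=2$. Applying (21) in both directions gives
$$\Pi_{y'}(s-\delta)\le\Pi_y(s)\le\Pi_{y'}(s+\delta).$$
Average over $y'$ under $\mathbb P_2(\,\cdot\mid\mathcal G)$. By Step 1 and (16), the outer terms converge to $\mathrm{TW}_\beta(s-\delta)$ and $\mathrm{TW}_\beta(s+\delta)$. Letting $\delta\downarrow0$ yields
$$\sup_{y\text{ good}}|\Pi_y(s)-\mathrm{TW}_\beta(s)|\to0.$$
So for any events $E_n$ determined by $y$,
$$\mathbb P_p(\{u_1\le s\}\cap E_n)=\mathrm{TW}_\beta(s)\,\mathbb P_p(E_n)+o(1).$$
Taking $E_n$ to be the whole space gives the limit law of the maximum. The symmetry $x\mapsto-x$ gives that of the minimum. Since $\min_ix_i$ is determined by $y$, independence follows. ∎

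## 7. Proof of Theorem 1

Let $X$ be uniform in $\mathbb B_p$. By homogeneity,
$$V_n(t)=\mathbb P(\Lambda\le\log t),\qquad\Lambda=\log\|X\|_q+\frac1d\log\frac{\operatorname{vol}\mathbb B_q}{\operatorname{vol}\mathbb B_p}.$$
Let $x$ have law $\mathbb P_p$, and let $U$ be an independent uniform variable on $[0,1]$. For $p<\infty$, the randomly ordered eigenvalues of $X$ have the law of $U^{1/d}x/\|x\|_p$ [KPT, Corollary 4.3]. For $p=\infty$ they have the law of $x$, by Weyl's formula.

For $0<r\le\infty$ put
$$\Lambda_r=\log\|x\|_r+\frac1d\log\frac{\operatorname{vol}\mathbb B_r}{\operatorname{vol}\mathbb B_\infty}.$$
We may then take $\Lambda=\Lambda_q-\Lambda_p+d^{-1}\log U$ if $p<\infty$, and $\Lambda=\Lambda_q$ if $p=\infty$.

We work on $\Omega\cap\{U\ge1/n\}$, which has probability $1-O(1/n)$. For fixed $r<\infty$, (8) gives $F[Q_r]=O(\log^2n)$. By (1),
$$\|x\|_r^r=\lambda_r\Big(\frac n{r(1+r/p)}+F[Q_r]\Big).$$
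Expanding the logarithm and using Theorem 2,
$$\Lambda_r=\frac1r\log\frac2{1+r/p}-\frac1{2r}+\frac1n\Big[\Big(1+\frac rp\Big)F[Q_r]+\kappa\Big(\frac1r+2S_r-2S_\infty\Big)\Big]+O\Big(\frac{\log^6n}{n^2}\Big).\tag{22}$$

**(a)** Let $g=(1+q/p)Q_q-2Q_p$, recalling that $Q_\infty=0$. For both finite and infinite $p$, (22) gives
$$n(\Lambda-\log t_{p,q})=F[g]+\kappa\Big(\frac1q-\frac1p+2S_q-2S_p\Big)+O\Big(\frac{\log^6n}n\Big).\tag{23}$$
We apply Proposition 6 to $g$. The variance parameter is
$$\sigma_g^2=\frac{(1+q/p)^2}{2q}-\frac4p+\frac2p=\frac{(1-q/p)^2}{2q}=\sigma_{p,q}^2>0.$$
For $p<\infty$ we have $\psi_p(x)=x/p$ under $\mathbb P_p$, so Lemma 4 gives $m_{p,p}=1/p$. Hence $m_g=(1+q/p)m_{p,q}-2/p$, and this also holds for $p=\infty$. Therefore
$$m_g+\frac1q-\frac1p+2S_q-2S_p=M_{p,q}.$$
Since $\Phi$ is Lipschitz, the error in (23) and the exceptional event change the Kolmogorov distance by $O(n^{-1}\log^6n)$. So $n(\Lambda-\log t_{p,q})$ is within Kolmogorov distance $O(n^{-b})$ of $N(\kappa M_{p,q},\sigma_{p,q}^2/\beta)$. This proves (a).

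**(b)** Here $\Lambda_\infty=\log\|x\|_\infty$, and (22) gives $\Lambda_p=-\frac1{2p}+O(n^{-1}\log^2n)$. Hence
$$a_n(\Lambda-\log t_{p,\infty})=a_n\log\|x\|_\infty+O(n^{-1/3}\log^2n).$$
By Proposition 7, $a_n(\|x\|_\infty-1)$ converges in law to the maximum of two independent $\mathrm{TW}_\beta$ variables. The same is then true of $a_n\log\|x\|_\infty$. The limiting distribution function $\mathrm{TW}_\beta^2$ is continuous, so the convergence is uniform. ∎
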